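# Uniqueness of tensor product categorifications with highest and lowest weight factors in any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V_1,\dots,V_l$ be irreducible integrable modules over a symmetrizable Kac–Moody algebra, each of highest or lowest weight. We prove that $V_1\otimes\dots\otimes V_l$ has at most one tensor product categorification. There is no restriction on the order of the factors, on their levels, or on the characteristic. For $\mathfrak{sl}_{\mathbb Z}$ we also prove existence. This extends Entova-Aizenbud's characterization of the abelian envelope of $\underline{\mathrm{Rep}}(GL_t)$. It also implies Wan's conjecture that parabolic category $\mathcal O$ in complex rank is constant along facets.

## 1. Introduction

### Known results

Entova-Aizenbud [EA] proved that, for $t\in\mathbb Z$, the abelian envelope of $\underline{\mathrm{Rep}}(GL_t)$ categorifies the tensor product of a highest and a lowest weight Fock space of $\mathfrak{sl}_{\mathbb Z}$. She proved that it is the only such categorification, assuming that the mixed crossing $EF\to FE$ is invertible. The best uniqueness results now available are the following.

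* Losev and Webster [LW] treat every symmetrizable Kac–Moody algebra when all factors are of highest weight. The case of one factor is due to Chuang and Rouquier [CR, R]. Versions for exterior powers over $\mathfrak{sl}_{\mathbb Z}$ are in [BLW, Leo].
* Wan [Wan] treats any number of level one Fock spaces over sums of copies of $\mathfrak{sl}_{\mathbb Z}$, in characteristic zero. He requires an *admissible* order: for each copy, either all highest or all lowest weight factors come first. He leaves the other orders open. He also reports an unpublished result of Losev for $\widehat{\mathfrak{sl}}_p$ with one factor of each kind.
* Hirota [H] gives another proof for two factors over $\mathfrak{sl}_{\mathbb Z}$, with no hypothesis on the mixed crossing.

For general Kac–Moody algebras, Webster [W1] constructed mixed categorifications, and Lee [Lee] axiomatized those in which the lowest weight factors come first. Lee observes that the Losev–Webster proof breaks down for mixed products, and records uniqueness as unknown [Lee, Remark 6.4.4].

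### New results

A *type* is a sequence $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_l)$ of integral weights, each dominant or antidominant. Let $V_a$ be the irreducible module with highest, respectively lowest, weight $\lambda_a$.

We define a tensor product categorification (TPC) of type $\boldsymbol\lambda$ as an exact category, modelled on the category of objects with a standard flag (Definition 2.1). Its compatibility with $V_1\otimes\dots\otimes V_l$ is required only in the Grothendieck group. Abelian TPCs are defined in §6. They include the lower finite, upper finite and interval finite settings.

**Theorem A.** *Let $\mathfrak g$ be any symmetrizable Kac–Moody algebra and $\boldsymbol\lambda$ any type.*

1. *Any two TPCs of type $\boldsymbol\lambda$ are related by an equivariant equivalence of exact categories that matches their layers.*
2. *This equivalence is unique up to equivariant isomorphism, and the isomorphism is unique up to a scalar.*
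3. *For two abelian TPCs of type $\boldsymbol\lambda$ with the same truncations, it extends to an equivariant equivalence of abelian categories.*

**Theorem B.** *Suppose every finite subdiagram of the Dynkin diagram of $\mathfrak g$ is of finite type, as for $\mathfrak{sl}_{\mathbb Z}$. Then a TPC of every type exists.*

The uniqueness theorem of [EA] is the case $\mathfrak g=\mathfrak{sl}_{\mathbb Z}$, $\boldsymbol\lambda=(\varpi_0,-\varpi_{-t})$. Theorem A removes all of Wan's restrictions: on the order, the levels, the Lie algebra and the characteristic. Combined with the categorical structure found in [Wan], it proves his conjecture on all facets (Corollary 7.2). We do not claim existence for arbitrary $\mathfrak g$ and arbitrary orders.

### Method

We remove the last tensor factor and use induction. This is the "categorical splitting" idea of [Lo, LW], for which §3 gives a new proof that needs no projective objects. Passing to the opposite exact category, a form of Ringel duality, lets us assume that the last factor is of highest weight.

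The main new step is Proposition 4.1, which replaces the double centralizer property. Its setting is modelled on Webster's red strand [W2], and its last step follows Rouquier's argument for minimal categorifications [R]. The use of bubble generating functions follows [BSW].

## 2. Definitions and standard facts

Categories and functors are linear over an algebraically closed field $k$. The Kac–Moody algebra $\mathfrak g$ has a countable index set $I$, coroots $h_i$ and linearly independent simple roots $\alpha_i$. Put $Q_+=\sum_i\mathbb N\alpha_i$. We fix one choice of homogeneous parameters for the Khovanov–Lauda–Rouquier (KLR) relations.

### 2-representations

A *2-representation* is an additive category $\mathcal R=\bigoplus_\mu\mathcal R(\mu)$, graded by weights, with the following data:

* functors $E_i,F_i$ of degrees $\alpha_i,-\alpha_i$;
* adjunctions $\eta:1\to F_iE_i$ and $\varepsilon:E_iF_i\to1$;
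* transformations $x:E_i\to E_i$ and $\tau:E_iE_j\to E_jE_i$ satisfying the KLR relations.

Put $\eta_r=F_ix^r\circ\eta$, $\varepsilon_r=\varepsilon\circ x^rF_i$ and
$$\sigma=F_iE_j\varepsilon\circ F_i\tau F_i\circ\eta E_jF_i:\ E_jF_i\to F_iE_j .$$
The data must satisfy the *inversion relations*. For $i\ne j$, the map $\sigma$ is invertible. For $i=j$, on $\mathcal R(\mu)$ with $n=\langle h_i,\mu\rangle$, the map
$$\rho:\ E_iF_i\oplus1^{\oplus\max(-n,0)}\longrightarrow F_iE_i\oplus1^{\oplus\max(n,0)}$$
with entries $\sigma$, $\eta_r$ $(0\le r<-n)$ and $\varepsilon_r$ $(0\le r<n)$ is invertible.

By [Br], this is the same as a module over the Kac–Moody 2-category $\mathcal U$. Its 1-morphisms are words in the $E_i,F_i$. We also write $x$ for the mate of $x$ on $F_i$. We put $E_{\mathbf i}=E_{i_1}\cdots E_{i_d}$ and $F_{\mathbf i}=F_{i_d}\cdots F_{i_1}$.

We use the following facts about $\mathcal U$. The symbol $\doteq$ means equality up to a nonzero scalar.

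**(U1)** There is a second adjunction $\eta':1\to E_iF_i$, $\varepsilon':F_iE_i\to1$. It satisfies $x^rF_i\circ\eta'=E_ix^r\circ\eta'$, and we call this map $\eta'_r$.

**(U2)** There are mutually inverse *bubble series* $b_i^\pm(u)=\sum_{m\ge0}b^\pm_{i,m}u^m\in\operatorname{End}(1_\mu)[[u]]$ with constant term $1$. With $n=\langle h_i,\mu\rangle$ and $b^\pm_{i,m}=0$ for $m<0$, they satisfy
$$\varepsilon_s\eta'_r\doteq b^+_{i,r+s-n+1},\qquad \varepsilon'\eta_r\doteq b^-_{i,r+n+1},\qquad \sigma\eta'_r\doteq\sum_{s=0}^{r-n}\eta_s\,b^+_{i,r-n-s}.$$

**(U3)** We have $b_i^+(u)E_j=E_jb_i^+(u)\circ p(u,x)$ for an invertible series $p\in k[x][[u]]$ determined by $i$, $j$ and the weight.

**(U4)** Every 2-morphism $E_{\mathbf i}1_\mu\to E_{\mathbf j}1_\mu$ is a linear combination of maps $\kappa\circ E_{\mathbf i}b$. Here $\kappa$ is a composite of $x$'s and $\tau$'s, and $b$ is a monomial in the $b^+_{i,m}$.

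**(U5)** On $E_jF_i$ we have $\sigma\circ E_jx-xE_j\circ\sigma=\pm\delta_{ij}\,\eta\varepsilon$.

For (U1)–(U3) and (U5), see [Br] and [BD, §3]. Fact (U4) is a case of the Khovanov–Lauda spanning theorem [KL, §3.2]; for general parameters see [BE, §8]. We do not use nondegeneracy of $\mathcal U$.

An equivalence $\Phi$ is *equivariant* if it comes with isomorphisms $\Phi E_i\cong E_i\Phi$ compatible with $x$ and $\tau$. (This is often called strongly equivariant.) Taking mates gives isomorphisms $\Phi w\cong w\Phi$ for all words $w$, compatible with all 2-morphisms of $\mathcal U$.

### Tensor product categorifications

Fix a type $\boldsymbol\lambda$ and nonzero vectors $v_a\in V_a$ of weight $\lambda_a$. Let $\Xi$ be the set of tuples $\xi=(\xi_1,\dots,\xi_l)$ with $\xi_a$ a weight of $V_a$. It carries the *inverse dominance order*:
$$\xi\le\zeta\iff \sum_{b\le a}(\xi_b-\zeta_b)\in Q_+\text{ for all }a,\text{ and this sum is zero for }a=l.$$
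For exact categories we use [Bü]. A *conflation* is an admissible short exact sequence, and a *deflation* is an admissible epimorphism.

**Definition 2.1.** A *TPC of type $\boldsymbol\lambda$* is an essentially small, Hom-finite, idempotent complete exact category $\mathcal A$ which is a 2-representation with exact functors $E_i,F_i$. It is equipped with full subcategories $\mathcal A_\xi\subset\mathcal A(\xi_1+\dots+\xi_l)$ for $\xi\in\Xi$, called *layers*, which are closed under finite sums and summands. We require:

* **(T1)** Every object has a finite filtration with sections in the layers. Moreover $\operatorname{Hom}(\mathcal A_\xi,\mathcal A_\zeta)=0$ unless $\xi\le\zeta$, and $\operatorname{Ext}^1(\mathcal A_\xi,\mathcal A_\zeta)=0$ unless $\xi<\zeta$.
* **(T2)** There is an isomorphism $\mathbb C\otimes K_0(\mathcal A)\cong V_1\otimes\dots\otimes V_l$ taking $[E_i],[F_i]$ to $e_i,f_i$. Under it, the classes of objects of $\mathcal A_\xi$ span $(V_1)_{\xi_1}\otimes\dots\otimes(V_l)_{\xi_l}$.
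* **(T3)** The layer $\mathcal A_{\boldsymbol\lambda}$ contains an object $\Omega$ with $\operatorname{End}\Omega=k$, and $x$ is nilpotent on every $E_iX$.

For example, take a tensor product categorification in the sense of [LW], with nilpotent dots. Its objects with a standard flag form a TPC. The layer $\mathcal A_\xi$ consists of the standardizations of the projective objects of the stratum $\xi$.

For $\Gamma\subset\Xi$, let $\mathcal A_\Gamma$ consist of the objects filtered by the layers in $\Gamma$.

**Lemma 2.2.** *The following statements use only (T1), and not the action.*

(a) *Let $\Gamma$ be an upper set. Every $X$ fits into a conflation $X_\Gamma\to X\to X/X_\Gamma$ with outer terms in $\mathcal A_\Gamma$ and $\mathcal A_{\Xi\setminus\Gamma}$. Both outer terms are exact functors of $X$, and $X\mapsto X_\Gamma$ is right adjoint to the inclusion of $\mathcal A_\Gamma$.*

(b) *The functors $\operatorname{gr}_\xi X=X_{\ge\xi}/X_{>\xi}\in\mathcal A_\xi$ are exact. The indecomposable objects of the layers form a basis of $K_0(\mathcal A)$. The class $[X]$ determines every $\operatorname{gr}_\xi X$ up to isomorphism.*

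(c) *If $f:X\to Y$ is a monomorphism in the category $\mathcal A$ and $[X]=[Y]$, then $f$ is invertible.*

*Proof.* (a) Both $\operatorname{Hom}$ and $\operatorname{Ext}^1$ from $\mathcal A_\Gamma$ to $\mathcal A_{\Xi\setminus\Gamma}$ vanish. The second vanishing lets us reorder a filtration so that the sections in $\Gamma$ come first. The first gives functoriality and adjointness. Given a conflation $X\to Y\to Z$, the object $Y$ is filtered by $X_\Gamma$, $X/X_\Gamma$, $Z_\Gamma$, $Z/Z_\Gamma$. Interchanging the middle two sections proves exactness.

(b) This follows from (a), because each layer is Krull–Schmidt and its conflations split.

(c) We induct on the number of nonzero $\operatorname{gr}_\xi X$. Choose $\xi$ maximal with $\operatorname{gr}_\xi X\neq0$, and let $\Gamma=\{\zeta\ge\xi\}$. Then $f_\Gamma$ is a monomorphism between isomorphic objects, so it is invertible by Hom-finiteness. Hence the square formed by $f$ and $\bar f:X/X_\Gamma\to Y/Y_\Gamma$ is a pullback.

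If $\bar fg=0$, then $g$ lifts to a map $\tilde g$ with $f\tilde g=0$, so $g=0$. Thus $\bar f$ is a monomorphism. It is invertible by induction, and so is $f$. ∎

**Lemma 2.3.** *If $\mathcal A$ is a TPC of type $\boldsymbol\lambda$, then $\mathcal A^{op}$ is a TPC of type $-\boldsymbol\lambda$. Here $E_i$ and $F_i$ are interchanged, and the layer of index $-\xi$ is $(\mathcal A_\xi)^{op}$.*

*Proof.* The 2-representation structure is given by the Chevalley involution of $\mathcal U$ [Br, Theorem 2.3], which reverses 2-morphisms and negates weights. Negation reverses the order on tuples, and so compensates for the reversal of arrows in (T1). Twisting $V_a$ by the Chevalley involution of $\mathfrak g$ replaces $\lambda_a$ by $-\lambda_a$, which gives (T2). Finally, $x$ is nilpotent on $F_iX$ because the adjoint of $x^r:F_iX\to F_iX$ is $\varepsilon_r$. ∎

By taking mates, equivariant equivalences and their isomorphisms pass to opposite categories.

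## 3. Removing the last factor

In this section $\mathcal A$ is a TPC with $l\ge1$ and $\lambda_l$ dominant. The *depth* of $\xi$ is the height of $\lambda_l-\xi_l$. The tuples of depth less than $d$ form an upper set. We write $\mathcal A^{<d}$ and $X^{<d}$ for the corresponding subcategory and subobject.

Put $\mathcal B=\mathcal A^{<1}$, and let $\pi:\mathcal A\to\mathcal B$ be the exact right adjoint of the inclusion. By (T2), $E_i$ preserves $\mathcal B$. Its right adjoint on $\mathcal B$ is $\bar F_i=\pi F_i$. The resulting maps $\bar\sigma,\bar\eta_r,\bar\varepsilon_r$ are obtained from $\sigma,\eta_r,\varepsilon_r$ by restriction along the inclusions $\bar F_iN\to F_iN$.

**Proposition 3.1.** *With weights shifted by $-\lambda_l$, the category $\mathcal B$ is a TPC of type $(\lambda_1,\dots,\lambda_{l-1})$.*

*Proof.* We have $\mathbb C\otimes K_0(\mathcal B)=V_1\otimes\dots\otimes V_{l-1}\otimes v_l$, and $[E_i],[\bar F_i]$ act by the Chevalley generators on the first $l-1$ factors. So (T1)–(T3) are inherited, and only the inversion relations need proof.

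For $i\ne j$, the map $\bar\sigma:E_j\bar F_iN\to\bar F_iE_jN$ is a monomorphism, because $\sigma$ is invertible. Its source and target have the same class. It is invertible by Lemma 2.2(c).

Now fix $i$, write $E,F,\bar F$ for $E_i,F_i,\bar F_i$, and put $m=\langle h_i,\lambda_l\rangle$. For $N\in\mathcal B$ there is a conflation
$$E\bar FN\longrightarrow\pi EFN\longrightarrow TN:=\pi E(FN/\bar FN).\tag{1}$$
The functor $T$ is exact. If $[N]=w\otimes v_l$, then $[FN/\bar FN]=w\otimes f_iv_l$. Hence $[TN]=m[N]$.

The maps $\eta'_0,\dots,\eta'_{m-1}$ induce a natural map $\varphi_N:N^{\oplus m}\to TN$. Call $N$ *good* if $\varphi_N$ is invertible. Steps 1–3 show that every object of $\mathcal B$ is good.

Summands and extensions of good objects are good. Since $T$ is exact and preserves each layer, it commutes with the functors of Lemma 2.2(a). So if $N$ is good, every $\operatorname{gr}_\xi N$ is good.

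Write $g\equiv0$ if the morphism $g$ factors through an object of $\mathcal B$. These morphisms form an ideal, which is stable under every $E_j$. A map into $FN$ lies in this ideal exactly when its composite with $FN\to FN/\bar FN$ vanishes. By Lemma 2.2(c), $N$ is good exactly when $\varphi_N$ is a monomorphism in $\mathcal B$. Using the adjunction (U1), this says:
$$\text{for all }M\in\mathcal B\text{ and }g_0,\dots,g_{m-1}:M\to N,\qquad\sum_{r<m}x^r\circ Fg_r\equiv0\ \Longrightarrow\ \text{all }g_r=0.\tag{2}$$

*Step 1. If $N$ is good, then $\bar F_jN$ is good for every $j$.*

Suppose $g_r:M\to\bar F_jN$ satisfy $\sum_r x^r\circ Fg_r\equiv0$. Apply $E_j$ and compose with $\sigma_{\bar F_jN}$. The error term in (U5) factors through $\bar F_jN\in\mathcal B$, so naturality gives
$$\Big(\sum_r x^r\circ FE_jg_r\Big)\circ\sigma_M\equiv0 .$$
By the inversion relations in $\mathcal A$, the map $\sigma_M$ has a right inverse modulo maps that factor through sums of copies of $M$. We may therefore cancel it.

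Composing with $F\bar\varepsilon:FE_j\bar F_jN\to FN$ now gives $\sum_r x^r\circ F(\bar\varepsilon\circ E_jg_r)\equiv0$. By (2) for $N$, all $\bar\varepsilon\circ E_jg_r$ vanish. These are the adjoints of the $g_r$, so all $g_r=0$.

*Step 2. If $N\in\mathcal B$ is an indecomposable object of a layer and $EN=0$, then $N$ is good.*

Let $N\in\mathcal A(\mu)$ and $n=\langle h_i,\mu\rangle$. The inversion relation forces $n\ge0$ and says that $(\varepsilon_s)_{s<n}:EFN\to N^{\oplus n}$ is invertible. By (U2), the matrix $(\varepsilon_s\eta'_r)_{r,s<n}$ is anti-triangular and invertible. So $(\eta'_r)_{r<n}:N^{\oplus n}\to EFN$ is invertible. Thus (1) lies in a single layer and splits, and $TN\cong N^{\oplus m}$.

The space $H=\operatorname{Hom}(N,TN)$ is a free module of rank $m$ over the local ring $R=\operatorname{End}N$. The transformation $x$ of $E$ induces an $R$-linear operator $y$ on $H$. If $h\in H$ is induced by $\eta'$, then the elements $y^rh$, $r\geq 0$, generate $H$. So $h$ is a cyclic vector of the $m$-dimensional space $H/H\operatorname{rad}R$. By Nakayama's lemma, $h,yh,\dots,y^{m-1}h$ is a basis of $H$. This says that $\varphi_N$ is invertible.

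*Step 3. Every object of $\mathcal B$ is good.*

Let $W\subset V_1\otimes\dots\otimes V_{l-1}$ be spanned by the classes of the good indecomposable objects of the layers. It is graded by tuples of weights. By Step 1, it is stable under every $f_j$. The actions of $f_j$ on different tensor factors have different degrees, so $W$ is stable under $f_j$ acting on each factor separately.

Extremal weight spaces are one-dimensional. So by Step 2, $W$ contains $u_1\otimes\dots\otimes u_{l-1}$ whenever each $u_a$ is an extremal vector killed by $e_i$.

It remains to see that such vectors generate $V_a$ over $U(\mathfrak n^-)$. Let $V'=\sum_uU(\mathfrak n^-)u$, summed over all extremal vectors $u\in V_a$. For any $j$, every extremal vector has the form $f_j^cu$ with $u$ extremal and $e_ju=0$. So we may restrict the sum to such $u$. For such $u$, the space $U(\mathfrak n^-)u$ is stable under $e_j$. Hence $V'$ is a submodule, and $V'=V_a$. Taking $j=i$ gives the claim.

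Therefore $W$ is the whole space. By Lemma 2.2(b), all indecomposable objects of the layers of $\mathcal B$ are good, and hence so are all objects.

*Step 4. The inversion relation.*

Let $N\in\mathcal B\cap\mathcal A(\mu)$ and $n=\langle h_i,\mu\rangle$. We must invert the map $\bar\rho$ belonging to the integer $n-m$. By Step 3, $\pi EFN\cong E\bar FN\oplus N^{\oplus m}$. So $\pi\rho_N$ gives an isomorphism
$$E\bar FN\oplus N^{\oplus m}\oplus N^{\oplus\max(-n,0)}\longrightarrow\bar FEN\oplus N^{\oplus\max(n,0)}$$
with matrix
$$\begin{pmatrix}\bar\sigma&(\sigma\eta'_r)_{r<m}&(\bar\eta_s)_{s<-n}\\ (\bar\varepsilon_s)_{s<n}&(\varepsilon_s\eta'_r)_{s<n,\,r<m}&0\end{pmatrix}.$$
By (U2), $\sigma\eta'_r=0$ for $r<n$. For $r\ge n$, it is a nonzero multiple of $\bar\eta_{r-n}$ plus terms involving $\bar\eta_s$ with $s<r-n$. There are three cases.

* If $n\le0$, a triangular change of columns turns the matrix into $(\bar\sigma,(\bar\eta_s)_{s<m-n})=\bar\rho$.
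* If $0<n<m$, the columns $r<n$ have zero first entry and map isomorphically onto $N^{\oplus n}$. Delete these columns and the second row. A triangular change of the remaining columns gives $\bar\rho$.
* If $n\ge m$, the middle columns vanish in the first row and in the rows $s<n-m$. In the rows $n-m\le s<n$ they form an invertible anti-triangular block. Deleting these rows and columns leaves $\bar\rho$.

In each case $\bar\rho$ is invertible. ∎

## 4. Rigidity of the generated subcategory

The next result does not involve exact structures.

**Proposition 4.1.** *Let $\mathcal B$ be a 2-representation, and let $\mathcal R^1,\mathcal R^2$ be idempotent complete 2-representations. For $c=1,2$, let $J^c:\mathcal B\to\mathcal R^c$ be fully faithful, with isomorphisms $J^cE_i\cong E_iJ^c$ compatible with $x$ and $\tau$. Assume that:*

* *$J^1$ and $J^2$ shift weights by the same weight;*
* *for every $N\in\mathcal B$, the bubbles $b^+_{i,m}$ on $J^1N$ and on $J^2N$ correspond to the same endomorphism of $N$.*

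*Let $\mathcal G^c\subset\mathcal R^c$ be the full subcategory of summands of finite sums of objects $wJ^cN$, with $w$ a word. Then there is an equivariant equivalence $\Phi:\mathcal G^1\to\mathcal G^2$ with $\Phi J^1\cong J^2$.*

*Proof.* We construct the graph of $\Phi$ inside the 2-representation $\mathcal R=\mathcal R^1\times\mathcal R^2$. Regard $\mathcal B$ as a non-full subcategory of $\mathcal R$ through $(J^1,J^2)$, and suppress the given isomorphisms from the notation. We write $\bar F_i,\bar\sigma,\dots$ for the structure of $\mathcal B$, and $F_i,\sigma,\dots$ for that of $\mathcal R$. The letters $M,N,K$ denote homogeneous objects of $\mathcal B$.

Call a morphism $E_{\mathbf i}M\to E_{\mathbf j}N$ of $\mathcal R$ *diagonal* if it comes from $\mathcal B$. By (U4) and the hypothesis on bubbles,
$$\beta_K\text{ is diagonal for every 2-morphism }\beta:E_{\mathbf j}\to E_{\mathbf i}\text{ of }\mathcal U.\tag{3}$$

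For each word $w$, define $L_w(M,N)\subset\operatorname{Hom}_{\mathcal R}(M,wN)$ as follows.

* $L_\emptyset$ and $L_{E_i}$ consist of the diagonal morphisms.
* $L_{F_i}(M,N)$ consists of the adjoints of the diagonal morphisms $E_iM\to N$.
* $L_{vw}(M,N)$ is spanned by the *concatenations* $v(q)\circ p$, where $K\in\mathcal B$, $p\in L_v(M,K)$ and $q\in L_w(K,N)$.

Concatenation is associative, so this is consistent. In particular, $L_{F_{\mathbf i}E_{\mathbf j}}(M,N)$ consists of the adjoints of the diagonal morphisms $E_{\mathbf i}M\to E_{\mathbf j}N$.

Let $H_w(M,N)$ be spanned by the maps $\alpha_N\circ p$, where $v$ is any word, $p\in L_v(M,N)$, and $\alpha:v\to w$ is a 2-morphism of $\mathcal U$. By the interchange law, the spaces $H_w$ are closed under concatenation. They are also closed under composition with 2-morphisms.

*Step 1. We have*
$$L_{F_iE_j}(M,N)\subset\sigma_N\circ L_{E_jF_i}(M,N)+\delta_{ij}\sum_r\eta_r\circ L_\emptyset(M,N).\tag{4}$$

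An element of the left side is the adjoint in $\mathcal R$ of a morphism $g:E_iM\to E_jN$ of $\mathcal B$. By the inversion relations in $\mathcal B$, the adjoint of $g$ in $\mathcal B$ can be written as $\bar\sigma\circ a+\delta_{ij}\sum_r\bar\eta_r\circ g_r$. Here $a:M\to E_jK$ with $K=\bar F_iN$, and $g_r:M\to N$. Thus
$$g=E_j\bar\varepsilon\circ\tau_K\circ E_ia+\delta_{ij}\sum_rx^r\circ E_ig_r .$$
Let $q\in L_{F_i}(K,N)$ be the adjoint in $\mathcal R$ of $\bar\varepsilon:E_iK\to N$. Then the adjoint of $g$ in $\mathcal R$ is $\sigma_N\circ E_jq\circ a+\delta_{ij}\sum_r\eta_r\circ g_r$. This proves (4).

*Step 2. We have $H_\emptyset=L_\emptyset$.*

By naturality, (4) can be applied to any subword $F_iE_j$ of a word $v$. Each application either shortens the word or moves an $E$ to the left of an $F$. So $H_\emptyset(M,N)$ is spanned by maps $\alpha_N\circ p$ in which $v=E_{\mathbf j}F_{\mathbf i}$.

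We may take $p=E_{\mathbf j}q\circ a$, where $a:M\to E_{\mathbf j}K$ is diagonal and $q:K\to F_{\mathbf i}N$ is adjoint to a diagonal map $c:E_{\mathbf i}K\to N$. By adjunction in $\mathcal U$, we have $\alpha=\varepsilon_{\mathbf i}\circ\beta F_{\mathbf i}$ for some $\beta:E_{\mathbf j}\to E_{\mathbf i}$, where $\varepsilon_{\mathbf i}:E_{\mathbf i}F_{\mathbf i}\to1$ is the counit. Naturality of $\beta$ gives
$$\alpha_N\circ p=c\circ\beta_K\circ a .$$
This is diagonal by (3).

*Step 3. The graph.*

Let $v^*$ denote the word right adjoint to $v$. Define a category $\mathcal D$ whose objects are the pairs $(w,N)$. A morphism $(v,M)\to(w,N)$ is a morphism $vM\to wN$ of $\mathcal R$ whose adjoint lies in $H_{v^*w}(M,N)$.

The adjoint of a composite is the concatenation of the two adjoints, followed by a counit. So these morphisms are closed under composition. Applying $E_i$ or $F_i$ to a morphism composes its adjoint with a unit. So they are closed under these functors. They also include all 2-morphisms of $\mathcal U$ evaluated on objects of $\mathcal B$, and all diagonal morphisms.

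Hence $\mathcal U$ acts on $\mathcal D$, the projections $p^c:\mathcal D\to\mathcal R^c$ commute with the action, and $(E_{\mathbf i},M)\cong(\emptyset,E_{\mathbf i}M)$ in $\mathcal D$.

*Step 4. Each $p^c$ is fully faithful.*

By Step 2, $p^c$ is bijective on morphisms $(\emptyset,M)\to(\emptyset,N)$. Hence it is bijective on morphisms $(E_{\mathbf i},M)\to(E_{\mathbf j},N)$, and by adjunction on morphisms $(\emptyset,M)\to(F_{\mathbf i}E_{\mathbf j},N)$.

By the inversion relations, every word is a retract of a finite sum of words $F_{\mathbf i}E_{\mathbf j}$ in the additive envelope of $\mathcal U$. So $p^c$ is bijective on morphisms $(\emptyset,M)\to(w,N)$ for all $w$. By adjunction it is fully faithful.

Thus $p^c$ induces an equivariant equivalence from the additive Karoubi envelope of $\mathcal D$ onto $\mathcal G^c$. Take $\Phi=p^2(p^1)^{-1}$. ∎

**Remark 4.2.** Fullness of $p^1$ has the following consequence. All morphisms $vJ^1M\to wJ^1N$ are generated by the 2-morphisms of $\mathcal U$ and the morphisms $E_{\mathbf i}M'\to E_{\mathbf j}N'$ of $\mathcal B$, using linear combinations, composition and the functors $E_i,F_i$.

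## 5. Proof of Theorem A(1) and (2)

In the next two lemmas $\lambda_l$ is dominant, and $\mathcal B\subset\mathcal A$ is as in §3. Let $\mathcal G\subset\mathcal A$ be the full subcategory of summands of finite sums of objects $wN$ with $N\in\mathcal B$. For $\mathbf i$ of length $d$, put
$$S_{\mathbf i}(N)=F_{\mathbf i}N/(F_{\mathbf i}N)^{<d}.$$

**Lemma 5.1.**

(a) *The layer $\mathcal A_\xi$ consists of the summands of finite sums of objects $S_{\mathbf i}(N)$, where $N\in\mathcal A_{(\xi_1,\dots,\xi_{l-1},\lambda_l)}$ and $\alpha_{i_1}+\dots+\alpha_{i_d}=\lambda_l-\xi_l$.*

(b) *Every object of $\mathcal A$ receives a deflation from a finite sum of objects $F_{\mathbf i}N$ with $N\in\mathcal B$.*

(c) *A morphism $f$ of $\mathcal A$ is a deflation if and only if $\pi E_{\mathbf i}f$ is a deflation of $\mathcal B$ for every $\mathbf i$.*

*Proof.* (a) If $[N]=w\otimes v_l$, then $[S_{\mathbf i}(N)]=w\otimes f_{i_d}\cdots f_{i_1}v_l$. So the listed objects lie in $\mathcal A_\xi$, and their classes span $\mathbb C\otimes K_0(\mathcal A_\xi)$. The indecomposables form a basis of this space, so each of them is a summand of a listed object.

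For (b) and (c) we use a lifting property. Suppose $f:Y\to Z$ is such that all $\pi E_{\mathbf i}f$ are deflations. A map $F_{\mathbf i}N\to Z$ corresponds to a map $N\to\pi E_{\mathbf i}Z$. Pulling back $\pi E_{\mathbf i}f$ along it gives a deflation $N'\to N$ in $\mathcal B$. Then $F_{\mathbf i}N'\to F_{\mathbf i}N$ is a deflation, and its composite with the given map factors through $f$.

(b) For objects of a layer, this follows from (a). Let $X\to Y\to Z$ be a conflation, and suppose we have deflations $G_1\to X$ and $G_2\to Z$ of the required form. The functors $\pi E_{\mathbf i}$ are exact, so by the lifting property we may assume that $G_2\to Z$ lifts to $Y$. Then $G_1\oplus G_2\to Y$ is a deflation [Bü, Corollary 3.2].

(c) Necessity follows from exactness. Conversely, (b) and the lifting property give a deflation onto $Z$ that factors through $f$. Since $\mathcal A$ is idempotent complete, $f$ is a deflation [Bü, Proposition 7.6]. ∎

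**Lemma 5.2.** *Let $S,T$ be exact functors from $\mathcal A$ to an exact category. Every natural transformation $\theta:S|_{\mathcal G}\to T|_{\mathcal G}$ extends uniquely to $\mathcal A$.*

*Proof.* For $X\in\mathcal A$, choose deflations $p:G_0\to X$ and $G_1\to\ker p$ with $G_0,G_1\in\mathcal G$. Then $SX$ is the cokernel of $SG_1\to SG_0$. So there is a unique $\theta_X$ with $\theta_X\circ Sp=Tp\circ\theta_{G_0}$.

Let $g:G\to X$ be any map with $G\in\mathcal G$. Apply Lemma 5.1(b) to the pullback of $p$ along $g$. This gives a deflation $G'\to G$ with $G'\in\mathcal G$ whose composite with $g$ factors through $p$. It follows that $\theta_X\circ Sg=Tg\circ\theta_G$. This identity shows that the maps $\theta_X$ extend $\theta$ and are natural. ∎

**Lemma 5.3.** *Let $\mathcal A$ be a TPC of any type.*

(a) *If $z$ is an endomorphism of the identity functor with $z_{E_iX}=E_iz_X$ for all $i$ and $X$, then $z$ is a scalar.*

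(b) *Each $b_i^+(u)$ acts on $\Omega$ as $1$.*

*Proof.* (a) The maps $z_{F_iX}$ and $F_iz_X$ have the same adjoint $z_X\circ\varepsilon$, so they are equal. Hence the hypothesis also holds in $\mathcal A^{op}$.

We induct on $l$. For $l=0$, the category $\mathcal A$ is that of finite-dimensional vector spaces. For $l\geq1$, Lemma 2.3 lets us assume that $\lambda_l$ is dominant. By Proposition 3.1 and induction, $z$ is a scalar on $\mathcal B$. It is then the same scalar on every $F_{\mathbf i}N$, and on every object by Lemma 5.1(b).

(b) On $\Omega$, both series $b_i^\pm(u)$ have coefficients in $k$. By (U2) and the nilpotence of $x$, both are polynomials. They are mutually inverse with constant term $1$, so both equal $1$. ∎

### Proof of Theorem A(1)

Let $\mathcal A,\mathcal A'$ be TPCs of type $\boldsymbol\lambda$. We induct on $l$. For $l=0$, both are the category of finite-dimensional vector spaces, with zero functors. For $l\ge1$, we may assume by Lemma 2.3 that $\lambda_l$ is dominant. By Proposition 3.1 and induction, we identify $\mathcal B$ and $\mathcal B'$ as TPCs.

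*The bubbles agree.* The series $b_i^+(u)$ of $\mathcal A$ and of $\mathcal A'$ restrict to two series $b(u),b'(u)$ of endomorphisms of the identity functor of $\mathcal B$. Both satisfy (U3) with the same series $p$. So every coefficient of $b(u)b'(u)^{-1}$ satisfies the hypothesis of Lemma 5.3(a) for $\mathcal B$, and is a scalar. Evaluating on $\Omega$ and applying Lemma 5.3(b) to $\mathcal A$ and $\mathcal A'$ gives $b=b'$.

Proposition 4.1 now gives an equivariant equivalence $\Phi:\mathcal G\to\mathcal G'$ extending the identity of $\mathcal B$. It commutes with $\pi$, since $\pi$ is right adjoint to the inclusion of $\mathcal B$. By Lemma 5.1(c), for every morphism $f$ of $\mathcal G$,
$$f\text{ is a deflation in }\mathcal A\iff\Phi f\text{ is a deflation in }\mathcal A'.\tag{5}$$

*Extension of $\Phi$.* Let $\widehat{\mathcal A}$ be the category of left exact functors from $\mathcal A^{op}$ to vector spaces. These are the linear sheaves for the topology whose covers are the deflations. It is a Grothendieck category generated by $\mathcal A$. The Yoneda embedding identifies $\mathcal A$, with its exact structure, with an extension-closed subcategory of $\widehat{\mathcal A}$ [Bü, Appendix A].

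A family of morphisms $Y_\alpha\to Z$ of $\mathcal A$ is jointly epimorphic in $\widehat{\mathcal A}$ exactly when some deflation onto $Z$ factors through a finite sum of them. By idempotent completeness, this means that some finite sum of them is a deflation.

By Lemma 5.1(b), $\mathcal G$ generates $\widehat{\mathcal A}$. The Gabriel–Popescu theorem [Ku, Theorem 2.1] then says that the restriction functor $\widehat{\mathcal A}\to\operatorname{Mod}\mathcal G$ is fully faithful and has an exact left adjoint $a$. Therefore $\widehat{\mathcal A}\simeq\operatorname{Mod}\mathcal G/\ker a$.

A module lies in $\ker a$ exactly when all its cyclic submodules do. A cyclic module $\operatorname{Hom}(-,Z)/R$ lies in $\ker a$ exactly when the morphisms in $R$ are jointly epimorphic. By (5), $\Phi$ therefore matches $\ker a$ with $\ker a'$. So it extends to an equivalence $\Phi:\widehat{\mathcal A}\to\widehat{\mathcal A'}$.

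*The layers match.* We induct on the depth $d$. Suppose the layers of depth less than $d$ match. Taking extensions, $\Phi$ matches $\mathcal A^{<d}$ with $\mathcal A'^{<d}$.

For $X\in\mathcal G$, the map $X^{<d}\to X$ is terminal among maps to $X$ from objects of $\mathcal A^{<d}$. So $\Phi$ preserves this map and its cokernel. Hence $\Phi S_{\mathbf i}(N)\cong S'_{\mathbf i}(N)$ for $\mathbf i$ of length $d$. By Lemma 5.1(a), the layers of depth $d$ match.

Thus $\Phi$ restricts to an equivalence of exact categories $\mathcal A\to\mathcal A'$. By Lemma 5.2, the isomorphisms $\Phi E_i\cong E_i\Phi$ extend from $\mathcal G$ to $\mathcal A$. By the uniqueness in that lemma, they remain compatible with $x$ and $\tau$. ∎

### Proof of Theorem A(2)

Let $\Psi$ be an equivariant autoequivalence of the exact category $\mathcal A$ that preserves the layers. We show by induction on $l$ that it is equivariantly isomorphic to the identity. The case $l=0$ is clear, and for $l\ge1$ we may assume that $\lambda_l$ is dominant.

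By induction there is an equivariant isomorphism $\theta:\Psi|_{\mathcal B}\to\mathrm{id}$. It gives isomorphisms $\Psi wN\cong w\Psi N\to wN$ for all words $w$ and all $N\in\mathcal B$. These commute with the generating morphisms of Remark 4.2, and hence with all morphisms. So they define an equivariant isomorphism on $\mathcal G$, which extends to $\mathcal A$ by Lemma 5.2. It is unique up to a scalar by Lemma 5.3(a). ∎

## 6. Abelian categories

Let $\mathcal F$ be a family of subsets of $\Xi$, directed by inclusion, with union $\Xi$.

**Definition 6.1.** An *abelian TPC with truncations $\mathcal F$* is an abelian category $\mathcal C$ with adjoint functors $E_i\dashv F_i$ and transformations $x,\tau$. These data must restrict to a TPC structure on a given full extension-closed subcategory $\mathcal A$. Further, $\mathcal C$ must be an increasing union of full subcategories $\mathcal C_\Gamma\supset\mathcal A_\Gamma$, for $\Gamma\in\mathcal F$, such that:

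* **(C1)** The inclusion $\mathcal C_\Gamma\to\mathcal C$ has a right adjoint.
* **(C2)** The exact category $\mathcal A_\Gamma$ has enough projectives. If $\mathcal P_\Gamma$ is their category, then $X\mapsto\operatorname{Hom}(-,X)$ identifies $\mathcal C_\Gamma$ with the category of linear functors from $\mathcal P_\Gamma^{op}$ to finite-dimensional vector spaces.

Conditions (C1) and (C2) hold whenever the $\mathcal C_\Gamma$ are the Serre subcategories attached to lower sets and are finite or upper finite highest weight, or fully stratified, categories [BS, §3]. The right adjoint takes the largest subobject in $\mathcal C_\Gamma$, and $\mathcal P_\Gamma$ consists of the finitely generated projectives.

This covers the lower finite categories of [EA] and [LW], where each $\Gamma$ is finite. It covers upper finite categories, where $\mathcal F=\{\Xi\}$. It also covers the unions of upper finite categories used in [Wan].

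*Proof of Theorem A(3).* The equivalence $\Phi:\mathcal A\to\mathcal A'$ matches $\mathcal P_\Gamma$ with $\mathcal P'_\Gamma$. By (C2), it induces an equivalence $\Phi_\Gamma:\mathcal C_\Gamma\to\mathcal C'_\Gamma$ that extends $\Phi|_{\mathcal A_\Gamma}$.

Every object of $\mathcal C_\Gamma$ is canonically a colimit of objects of $\mathcal P_\Gamma$. So for two colimit-preserving functors on $\mathcal C_\Gamma$, a natural transformation defined on $\mathcal P_\Gamma$ extends uniquely. The inclusions preserve colimits by (C1).

For $\Gamma\subset\Gamma'$, there is therefore a unique isomorphism $\Phi_{\Gamma'}|_{\mathcal C_\Gamma}\cong\Phi_\Gamma$ extending the given one on $\mathcal A_\Gamma$. By uniqueness these isomorphisms are compatible, so the $\Phi_\Gamma$ glue to an equivalence $\mathcal C\to\mathcal C'$.

The functors $E_i$ also preserve colimits. So the isomorphisms $\Phi E_i\cong E_i\Phi$ extend in the same way, and remain compatible with $x$ and $\tau$. ∎

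In the highest weight case the equivalence matches standard objects. Hence it preserves the labels of simple objects.

## 7. Existence, and category $\mathcal O$ in complex rank

For a finite set $J\subset I$, let $\mathfrak g_J$ be the corresponding subalgebra, and put $Q_J=\sum_{j\in J}\mathbb Z\alpha_j$.

*Proof of Theorem B.* The module $V_a^J=U(\mathfrak g_J)v_a$ is finite-dimensional and irreducible. It is the sum of the weight spaces of $V_a$ with weights in $\lambda_a+Q_J$.

Webster's algebra gives a tensor product categorification of $V_1^J\otimes\dots\otimes V_l^J$ in the sense of [LW], whose strata are the module categories of tensor products of cyclotomic KLR algebras [W2, LW]. At an extremal weight, a cyclotomic KLR algebra is a matrix algebra. So the modules with a standard flag form a TPC $\mathcal A^J$ of type $\boldsymbol\lambda$ for $\mathfrak g_J$.

Let $J\subset J'$. The objects of $\mathcal A^{J'}$ with layers in $\prod_a(\lambda_a+Q_J)$ form a TPC for $\mathfrak g_J$. By Theorem A, this subcategory is equivariantly equivalent to $\mathcal A^J$. Choose a chain of finite sets exhausting $I$, and let $\mathcal A$ be the direct limit of the resulting embeddings.

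The axioms of an exact 2-representation, together with (T1) and (T3), can each be checked at a finite stage. For (T2), normalize the isomorphisms at the finite stages by $[\Omega]\mapsto v_1\otimes\dots\otimes v_l$. They are then compatible. Indeed, a $\mathfrak g_J$-automorphism of $\bigotimes_aV^J_a$ that preserves the grading by tuples of weights commutes with the action on each factor, and so is a scalar. ∎

Now let $k$ have characteristic zero. Let $\mathfrak g$ be a finite sum of copies of $\mathfrak{sl}_{\mathbb Z}$, and let each $V_a$ be a highest or lowest weight Fock space for one of the copies. Then $\Xi$ is a set of multipartitions.

Wan's *multi-Fock tensor product categorifications* have the following properties, as do the categories of [EA].

* They are highest weight categories with poset $\Xi$, and are unions of finite or upper finite highest weight subcategories attached to lower sets.
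* They have biadjoint functors $E_i,F_i$ with a degenerate affine Hecke action. Such an action is equivalent to a KLR action with locally nilpotent dots; see [BLW, §2].
* The functors preserve standard flags, and the classes of the standard objects form the monomial basis of $V_1\otimes\dots\otimes V_l$.

The inversion relations are not among these properties, so we check them.

**Lemma 7.1.** *A category with these properties is an abelian TPC.*

*Proof.* Let $\mathcal A$ consist of the objects with a finite standard flag. Only the inversion relations on $\mathcal A$ need proof, and by exactness it suffices to check them on each standard object $\Delta(\xi)$.

Choose a finite set $J$ containing the indices in question, and let
$$S=\{\zeta\in\Xi:\ \zeta_a-\xi_a\in Q_J\text{ for all }a\}.$$
In a partition, the numbers of boxes of two consecutive contents differ by at most one. So $S$ is finite. If two elements of $Q_+$ have their sum in $Q_J$, then both lie in $Q_J$. So $S$ is convex in $\Xi$.

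Passing to a Serre subcategory and then to a quotient identifies $\mathcal A_S$ with the standardly filtered modules over a finite-dimensional quasi-hereditary algebra $R$ [BS, §3]. For $j\in J$, the functors $E_j,F_j$ preserve $\mathcal A_S$. Being exact and biadjoint, they preserve its projectives. They therefore extend to biadjoint functors on $R$-mod, with a KLR action with nilpotent dots.

These functors make $\mathbb C\otimes K_0(R\text{-mod})=\mathbb C\otimes K_0(\mathcal A_S)$ an integrable $\mathfrak g_J$-module, compatibly with the weight decomposition. Rouquier's theorem of control by $K_0$ states that such data satisfy the inversion relations ([R, §5.3]; see also [BD, Theorem 4.27]). In particular they hold on $\Delta(\xi)$. ∎

For $\mathbf t\in(k\setminus\mathbb Z)^n$ and $\mathbf s\in k^n$, let $(\mathcal O^{\mathbf t}_{\mathbf s})^{\mathrm{res}}$ be Wan's version of Etingof's parabolic category $\mathcal O$ in complex rank. Its Levi blocks have sizes $t_1,\dots,t_n$, and $\mathbf s$ specifies a character of the centre of the Levi.

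We use the following result of [Wan]: this category is a multi-Fock tensor product categorification, and its type depends only on the facet of his hyperplane arrangement that contains $(\mathbf t,\mathbf s)$. Wan conjectures that the category itself is constant along each facet, and proves this for admissible facets.

**Corollary 7.2.** *Multi-Fock tensor product categorifications of the same type are equivariantly equivalent, whether or not the type is admissible. In particular, let $(\mathbf t,\mathbf s)$ and $(\mathbf t',\mathbf s')$ lie on the same facet, with no $t_a$ or $t'_a$ an integer. Then there is an equivalence*
$$(\mathcal O^{\mathbf t}_{\mathbf s})^{\mathrm{res}}\simeq(\mathcal O^{\mathbf t'}_{\mathbf s'})^{\mathrm{res}}$$
*that preserves the labels of Verma modules and of simple modules. Hence the multiplicities $[M(\boldsymbol\nu):L(\boldsymbol\mu)]$ are the same at the two points.*

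*Proof.* Apply Lemma 7.1 and Theorem A(3). ∎
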